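# Spectra of Cantor measures: exact criteria and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved that a maximal orthogonal set for the Cantor measure $\mu_{q,b}$ is a spectrum if a certain cost on its labelling tree is bounded, and is not a spectrum if the cost grows linearly. We replace these results by necessary and sufficient conditions valid for all orthogonal sets. We also determine exactly which growth rates of the cost force completeness and which force incompleteness. Finally, we show that Dai's dilation theorem does not extend to arbitrary spectra.

## 1. Introduction

### Setting

Fix integers $q,r\ge2$ and put $b=qr$. Let $\mu$ be the equal-weight self-similar measure of the maps $u\mapsto u/b+i/q$, $0\le i<q$. The case $q=2$, $b=4$ is the quarter Cantor measure $\mu_4$. Put
$$\varphi(y)=\frac{\sin^2\pi y}{q^2\sin^2(\pi y/q)},\qquad \Phi_n(y)=\prod_{j=0}^{n-1}\varphi(y/b^j),\qquad F=|\hat\mu|^2=\lim_n\Phi_n .$$
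A set $\Lambda\subset\mathbb R$ is *orthogonal* if the functions $e_\lambda(u)=e^{2\pi i\lambda u}$, $\lambda\in\Lambda$, are orthogonal in $L^2(\mu)$. It is a *spectrum* if they are also complete. Jorgensen and Pedersen [JP] showed that an orthogonal set is a spectrum if and only if
$$Q_\Lambda(\xi):=\sum_{\lambda\in\Lambda}F(\xi+\lambda)=1\quad\text{for all }\xi\in\mathbb R .$$

Let $\Sigma=\{0,\dots,q-1\}$ and $A=\{-1,0,\dots,b-2\}$. A *tree mapping* assigns to each nonempty word $\delta$ over $\Sigma$ a *label* $\tau(\delta)\in A$, congruent mod $q$ to the last letter of $\delta$, with $\tau(0^n)=0$. Write $\delta|n$ for the prefix of length $n$, and put
$$a_\delta=\sum_{n=1}^{|\delta|}\tau(\delta|n)\,b^{n-1}.$$
A *branch* $x\in\Sigma^{\mathbb N}$ *terminates* if its labels $\tau(x|n)$ are eventually zero. It then defines an integer $\lambda(x)=\lim_n a_{x|n}$, and distinct terminating branches give distinct integers. Let $\Lambda(\tau)$ be the set of these integers. The mapping $\tau$ is *maximal* if every word extends to a terminating branch.

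Dai, He and Lai [DHL, Theorem 2.6], following Dutkay, Han and Sun [DHS], proved that the maximal orthogonal sets containing $0$ are exactly the sets $\Lambda(\tau)$ with $\tau$ maximal. This theorem and the Jorgensen–Pedersen criterion are the only cited results used in our proofs.

A *node* is a word whose last letter is nonzero. The *weight* $\|\delta\|$ is the number of nonzero letters of $\delta$. Let $\Omega$ be the set of branches with infinitely many nonzero letters. For $x\in\Omega$, let $x^{(k)}$ be the node of weight $k$ on $x$, and let $x^{(0)}$ be the empty word.

We use two statistics of a word $\delta$.

* Its *tail* is the sequence $\tau(\delta0^i)$, $i\ge1$, which takes values in $\{0,q,\dots,b-q\}$. Let $N(\delta)\le\infty$ be the number of nonzero terms. If $N(\delta)$ is finite, put $t(\delta)=\sum_i\tau(\delta0^i)b^{i-1}$.
* On a terminating branch through $\delta$, cut the labels after $\delta$ into blocks $0\cdots0d$ with $d\ne0$, discarding the final zeros. A block costs $1$ if $q\mid d$, and costs its length otherwise. Let $D(\delta)$ be the least total cost of such a branch.

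The number $D(\delta)$ is Dai's $\mathcal D_{\tau,\delta}$. Clearly $D\le N$.

### Previous results

Dai's main theorem [D, Theorem 2.4], which extends a criterion of [DHS], says that $\Lambda(\tau)$ is a spectrum if $\sup_\delta D(\delta)<\infty$. He also proved [D, Theorems 2.5 and 4.1] that it is not a spectrum if $D(\delta)\ge\varepsilon|\delta|$ on nodes, or more generally if
$$\sum_n\theta^{\min\{N(\delta)\,:\,\delta\text{ a node of length }n\}}<\infty,\qquad \theta=\varphi\Big(\frac1{b(b-1)}\Big).\tag{1}$$

For mappings with $N$ finite everywhere, [DHL, Theorem 2.7] gives a test like (1), together with a sufficient condition that allows slow growth when the tails are not too long (see the remark in Section 5). Those authors note that the exact growth rate is hard to obtain by their methods.

Later work carries the tree method to other measures [ADH, DDL, WY, Z, CA]. The sufficient condition in the recent paper [CA] is still a uniform bound. Exact criteria are known for special families, such as self-replicating sets and sets generated by bounded digits [ŁW, DHS, AFJ]. Deng, Fu and Kang [DFK] record the characterization of all spectra as open, even for $\mu_4$.

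### New results

To my knowledge, the following four theorems are new, already for $\mu_4$.

Put $w(\delta)=F(t(\delta))$ if $N(\delta)<\infty$, and $w(\delta)=0$ otherwise. Define a probability measure $\nu_\tau$ on $\Omega$ as follows. Start at the empty word, and repeatedly move from $\delta$ to a node $\delta'=\delta0^ij$ (where $i\ge0$, $j\neq0$) with probability proportional to $\Phi_{|\delta'|}(\frac12+a_{\delta'})$.

**Theorem 1 (characterization).** For any orthogonal set $\Lambda\ni0$, the following are equivalent.

(a) $\Lambda$ is a spectrum.

(b) $Q_\Lambda(\xi)=1$ for a single $\xi\in\mathbb R\setminus\mathbb Z$.

(c) The function $u\mapsto u$ lies in the closed span of $\{e_\lambda:\lambda\in\Lambda\}$.

(d) $\displaystyle\sum_{\lambda\in\Lambda\setminus\{0\}}|\hat\mu'(\lambda)|^2=\frac{\pi^2b^2(q^2-1)}{3q^2(b^2-1)}$.

If $\Lambda=\Lambda(\tau)$ with $\tau$ maximal, they are also equivalent to:

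(e) $\sum_k w(x^{(k)})=\infty$ for $\nu_\tau$-almost every $x$.

For example, suppose that $t(\delta)=t_k$ for all nodes of weight $k$. Then $\Lambda(\tau)$ is a spectrum if and only if $\sum_k|\hat\mu(t_k)|^2=\infty$.

The next two theorems use the constants
$$\alpha=\varphi\Big(\frac{b-q}{b-1}\Big),\qquad \beta=F(q)=F(1/r).$$
They satisfy $0<\alpha<\beta<1$ (Lemma 8). We set $\alpha^\infty=\beta^\infty=0$.

**Theorem 2 (tests along branches).** Let $\tau$ be maximal.

(a) $\Lambda(\tau)$ is a spectrum if, for all but countably many $x\in\Omega$,
$$\sum_{n:\ \tau(x|n)\ne0}b^{-2D(x|n)}+\sum_{k\ge1}\alpha^{N(x^{(k)})}=\infty.\tag{2}$$

(b) $\Lambda(\tau)$ is not a spectrum if $\sum_k\beta^{N(x^{(k)})}<\infty$ for all $x\in\Omega$ extending some fixed word.

Part (a) contains Dai's main theorem. Part (b) contains (1), with $\theta$ lowered to $\beta$. For $\mu_4$ we have $\theta\approx0.983$, $\beta\approx0.4797$ and $\alpha=1/4$.

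All three constants $b^{-2},\alpha,\beta$ are optimal, in the following exact sense. We say that a condition *forces* a property if $\Lambda(\tau)$ has the property for every maximal $\tau$ satisfying the condition.

**Theorem 3 (exact growth rates).** Let $g:\{1,2,\dots\}\to\{0,1,\dots\}$.

(a) "$D(\delta)\le g(\|\delta\|)$ on nodes" forces completeness if and only if $\sum_kb^{-2g(k)}=\infty$.

(b) "$N(\delta)\le g(\|\delta\|)$ on nodes" forces completeness if and only if $\sum_k\alpha^{g(k)}=\infty$.

(c) "$N(\delta)\ge g(\|\delta\|)$ on nodes" forces incompleteness if and only if $\sum_k\beta^{g(k)}<\infty$. For nondecreasing $g$, the same holds with $D$ in place of $N$.

(d) For every nonnegative sequence $G(n)\to\infty$, some maximal $\tau$ satisfies $D(\delta)\le N(\delta)\le G(|\delta|)$ for all words, yet $\Lambda(\tau)$ is not a spectrum.

(e) There are two maximal mappings with the same values of $D$ and $N$ at every node, exactly one of which gives a spectrum.

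Thus Dai's hypothesis $D=O(1)$ can be relaxed to
$$D(\delta)\le\tfrac12\log_b\|\delta\|+O(1)\quad\text{on nodes},$$
and the constant $\frac12$ cannot be increased. By (d), growth has to be measured against the weight: no bound tending to infinity with the length suffices.

Dai also proved [D, Theorem 2.6] that if $\sup D<\infty$ and $\gcd(K,b)=1$, then $K\Lambda(\tau)$ is a spectrum whenever it is a maximal orthogonal set. For a general spectrum this can fail for all $K\ne\pm1$ at once.

**Theorem 4.** There is a spectrum $\Lambda$ such that $K\Lambda$ is a maximal orthogonal set for every integer $K$ coprime to $b$, while $s\Lambda$, $s\in\mathbb R$, is a spectrum only for $s=\pm1$.

Below, $C$ denotes positive constants depending only on $q$ and $b$, unless stated otherwise.

## 2. Path measures

The function $\varphi$ is even and $q$-periodic, and $\sum_{j\in\Sigma}\varphi(y+j)=1$. It equals $1$ only on $q\mathbb Z$. Its zeros are double and form the set $Z_0=\mathbb Z\setminus q\mathbb Z$. The zero set of $F$ is the disjoint union of the sets $Z_j=b^jZ_0$, $j\ge0$.

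The function $\Phi_n$ has period $b^n$, we have $F(y)=\Phi_n(y)F(y/b^n)$, and $\Phi_n\to F$ locally uniformly. The sine product gives
$$\varphi(y)=\prod_{k\ge1,\ q\nmid k}(1-y^2/k^2)^2.$$
Hence $\log\varphi$ is strictly concave on $(-1,1)$, and $\varphi$ and $F$ are positive and strictly decreasing on $[0,1)$.

Put
$$I=\Big[-\frac{b-2}{b-1},\frac{b-2}{b-1}\Big],\qquad J=\Big\{y\in I:|y|\ge\frac1{b(b-1)}\Big\}.$$
If $y\in I$ and $d\in A$, then $(y+d)/b\in I$, and this point lies in $J$ if $d\ne0$. Therefore
$$y_\delta:=(\tfrac12+a_\delta)/b^{|\delta|}$$
lies in $I$, and lies in $J$ when $\tau(\delta)\neq0$.

Let $[\delta]$ be the cylinder of branches through $\delta$, and set $P_\xi[\delta]=\Phi_{|\delta|}(\xi+a_\delta)$. By periodicity,
$$P_\xi[\delta j]=P_\xi[\delta]\ \varphi\big((\xi+a_\delta)/b^{|\delta|}+j\big).\tag{3}$$
So $P_\xi$ extends to a probability measure on $\Sigma^{\mathbb N}$. These weights come from wavelet theory and were used in [DHS, DHL, D]. Write $P=P_{1/2}$. This measure is positive on every cylinder.

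**Lemma 5.** If $x$ terminates, then $P_\xi\{x\}=F(\xi+\lambda(x))$. If moreover $x\in[\delta]$ and $\lambda(x)=a_\delta+b^{|\delta|}t$, then $P\{x\}=P[\delta]F(y_\delta+t)$. If $x$ does not terminate, then $P\{x\}=0$.

*Proof.* The first two claims follow from $\Phi_n\to F$ and $F(y)=\Phi_n(y)F(y/b^n)$. If $x$ does not terminate, then $y_{x|n}\in J$ infinitely often. Each time, the next factor in (3) is at most $\max_{y\in J,\,j\in\Sigma}\varphi(y+j)<1$. ∎

No branch in $\Omega$ terminates, and the complement of $\Omega$ is countable. Hence
$$1-Q_{\Lambda(\tau)}(\tfrac12)=P(\text{nonterminating branches})=P(\Omega).\tag{4}$$

## 3. A Harnack inequality

The next lemma compares the measures $P_\xi$ uniformly in the depth and in the tree.

**Lemma 6.** For each $R>0$ there is $C_R$ such that, for all $n$ and all real $s,s'$ with $|s-s'|\le R$,
$$\operatorname{dist}(s,\mathbb Z)^2\,\Phi_n(s')\le C_R\,\Phi_n(s).$$
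If $a$ is a zero of $\Phi_n$, then also
$$\operatorname{dist}(s,\mathbb Z)^4\,\Phi_n(s')\le C_R\,|s'-a|^2\,\Phi_n(s).$$

*Proof.* We may assume $s\notin\mathbb Z$. The function $h(y)=\varphi(y)/\operatorname{dist}(y,Z_0)^2$ extends to a positive, periodic, Lipschitz function. So $\log h$ is Lipschitz, and
$$\prod_{j<n}h(s'/b^j)/h(s/b^j)\le C_R.$$
With $\rho_j=\operatorname{dist}(s,Z_j)$ and $\rho_j'=\operatorname{dist}(s',Z_j)$, this gives
$$\frac{\Phi_n(s')}{\Phi_n(s)}\le C_R\prod_{j<n}\Big(\frac{\rho'_j}{\rho_j}\Big)^2,\qquad\text{where}\quad \frac{\rho_j'}{\rho_j}\le1+\frac R{\rho_j}.$$

The sets $Z_j$ with $j\ge m$ are disjoint subsets of $b^m\mathbb Z$. So at most one index $j\ge m$ has $\rho_j<b^m/2$, and at most $m+1$ indices have this property in all.

List the $\rho_j$ in increasing order. The first is at least $\operatorname{dist}(s,\mathbb Z)$, and the $(m+2)$-th is at least $b^m/2$ for each $m\ge0$. Hence
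$$\prod_{j<n}\Big(1+\frac R{\rho_j}\Big)\le\Big(1+\frac R{\operatorname{dist}(s,\mathbb Z)}\Big)\prod_{m\ge0}\Big(1+\frac{2R}{b^m}\Big)\le\frac{C_R}{\operatorname{dist}(s,\mathbb Z)} .$$
This proves the first inequality.

For the second, we have $a\in Z_i$ for some $i<n$. For that one factor, use instead the bound $\rho_i'/\rho_i\le|s'-a|/\operatorname{dist}(s,\mathbb Z)$. ∎

**Proof that (a)–(d) in Theorem 1 are equivalent.** Embed $\Lambda$ in a maximal orthogonal set $\Lambda(\tau)$. Since $P_0[0^n]=1$, every word $\delta$ with a nonzero letter satisfies $\Phi_{|\delta|}(a_\delta)=0$.

Apply the first inequality of Lemma 6 with $(s,s')=(a_\delta+\xi,\,a_\delta+\frac12)$, and the second with these two points exchanged and $a=a_\delta$. For $|\xi|\le R$ we obtain
$$C_R^{-1}\operatorname{dist}(\xi,\mathbb Z)^2P(E)\le P_\xi(E)\le C_R\,\xi^2P(E)\tag{5}$$
whenever $E=[\delta]$ and $\delta$ has a nonzero letter. Every open subset of $\Sigma^{\mathbb N}\setminus\{0^\infty\}$ is a disjoint union of such cylinders. By outer regularity, (5) holds for every Borel set $E$ not containing $0^\infty$.

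Let $E$ be the complement of the set of branches representing elements of $\Lambda$. Then $P_\xi(E)=1-Q_\Lambda(\xi)$ by Lemma 5. By (5) and the Jorgensen–Pedersen criterion, each of (a) and (b) is equivalent to $P(E)=0$.

Let $V$ be the closed span in (c). Since $1\in V$,
$$\frac{1-Q_\Lambda(\xi)}{\xi^2}=\operatorname{dist}\Big(\frac{e_{-\xi}-1}{\xi},V\Big)^2\longrightarrow4\pi^2\operatorname{dist}(u,V)^2\qquad(\xi\to0).$$
By (5), this limit is comparable to $P(E)$. So (c) is also equivalent to $P(E)=0$.

Finally, $|\hat\mu'(\lambda)|=2\pi|\langle u,e_\lambda\rangle|$, so
$$4\pi^2\operatorname{dist}(u,V)^2=4\pi^2\operatorname{Var}(\mu)-\sum_{\lambda\in\Lambda\setminus\{0\}}|\hat\mu'(\lambda)|^2.$$
The measure $\mu$ is the law of $\sum_{j\ge0}\varepsilon_j/(qb^j)$, where the $\varepsilon_j$ are independent and uniform on $\Sigma$. Thus $\operatorname{Var}(\mu)=\frac{q^2-1}{12q^2}\cdot\frac{b^2}{b^2-1}$, and (c) is equivalent to (d). ∎

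In particular, by (4),
$$\Lambda(\tau)\text{ is a spectrum}\iff P(\Omega)=0\iff P\text{-almost every branch terminates}.\tag{6}$$

## 4. The series criterion

We first record a standard survival formula. Let $M$ be any probability measure on $\Sigma^{\mathbb N}$ that is positive on cylinders. For $\delta$ a node or the empty word, put
$$p(\delta)=M\{\delta0^\infty\}/M[\delta]<1.$$
The cylinder $[\delta]$ is the disjoint union of $\{\delta0^\infty\}$ and the cylinders $[\delta']$ with $\delta'=\delta0^ij$, $j\ne0$. So the numbers
$$\frac{M[\delta']}{(1-p(\delta))\,M[\delta]}$$
are transition probabilities. They define a probability measure $\nu$ on $\Omega$ that is positive on every cylinder. For $M=P$ this measure is $\nu_\tau$.

**Lemma 7.** $M(\Omega)=0$ if and only if $\sum_kp(x^{(k)})=\infty$ for $\nu$-almost every $x$.

*Proof.* By construction, $M[x^{(k)}]=\nu[x^{(k)}]\prod_{i<k}(1-p(x^{(i)}))$. Sum over the nodes of weight $k$ and let $k\to\infty$. This gives
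$$M(\Omega)=\int\prod_{i\ge0}\big(1-p(x^{(i)})\big)\,d\nu(x).$$
No factor is zero, so the product vanishes exactly when the series diverges. ∎

**Lemma 8.** Let $t=\sum_{i\ge1}d_ib^{i-1}$, where $d_i\in\{0,q,\dots,b-q\}$ and exactly $N<\infty$ digits are nonzero.

(i) $C^{-1}F(t)\le F(y+t)\le CF(t)$ for all $y\in I$.

(ii) $\alpha^N\le F(t)\le\beta^N$. Moreover $\alpha<\beta$.

(iii) If $d_1=\dots=d_N=b-q$, then $F(t)\le C\alpha^N$.

(iv) For fixed integers $m$ and $N\ge0$, locally uniformly in $y$,
$$F\Big(y+m\sum_{i=1}^Nb^{iL}\Big)\to F(y)F(m)^N\qquad(L\to\infty).$$

*Proof.* Put $\eta=\frac{b-q}{b-1}$ and $z_j=\sum_{i\le j}d_ib^{i-1-j}\in[0,\eta]$. Since $t/b^j-z_j\in q\mathbb Z$,
$$F(y+t)=\prod_{j\ge0}\varphi(z_j+yb^{-j}).$$
For $y\in I$, all the arguments lie in $I$, where $\log\varphi$ is Lipschitz. This proves (i).

By concavity, $\log\varphi(z)\ge(z/\eta)\log\alpha$ on $[0,\eta]$. Also $\sum_jz_j=\sum_id_i/(b-1)\le N\eta$. Hence $F(t)\ge\alpha^N$. For $t=q$ we have $0<z_1<\eta$, so the inequality is strict, and $\beta>\alpha$.

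Concavity and $\varphi(0)=1$ also give $\varphi(z+z')\le\varphi(z)\varphi(z')$ for $z,z'\ge0$ with $z+z'<1$. Therefore
$$F(t)\le\prod_i\prod_{j\ge i}\varphi(d_ib^{i-1-j})=\prod_iF(d_i/b)\le F(q/b)^N=\beta^N .$$

In (iii), we have $z_j=\eta(1-b^{-j})$ for $j\le N$. The Lipschitz bound gives $F(t)\le\prod_{j=1}^N\varphi(z_j)\le C\alpha^N$.

Part (iv) follows by induction on $N$ from
$$F\Big(y+m\sum_{i=1}^Nb^{iL}\Big)=\Phi_L(y)\,F\Big(m+yb^{-L}+m\sum_{i=1}^{N-1}b^{iL}\Big).\qquad∎$$

**Proof of Theorem 1(e) and Theorem 2(b).** Take $M=P$. By Lemma 5, $p(\delta)=F(y_\delta+t(\delta))$ if $N(\delta)<\infty$, and $p(\delta)=0$ otherwise. Lemma 8 gives
$$C^{-1}w(\delta)\le p(\delta)\le Cw(\delta),\qquad\alpha^{N(\delta)}\le w(\delta)\le\beta^{N(\delta)}.\tag{7}$$
Now Lemma 7 and (6) show that (a) and (e) are equivalent. Under the hypothesis of Theorem 2(b), the series in (e) converges on a set of positive $\nu_\tau$-measure, so $\Lambda(\tau)$ is not a spectrum. ∎

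## 5. The sharp estimate for Dai's cost

**Lemma 9.** There are $c>0$ and $\gamma>1$, depending only on $q$ and $b$, with the following property. Suppose $\tau(\delta)\ne0$, and let $x\in[\delta]$ be a terminating branch with $m$ nonzero labels after $\delta$ and total cost $T$. Then
$$P\{x\}\ge c\,\gamma^m\,b^{-2T}P[\delta].$$

*Proof.* Let $S(y)=\sin^2\pi y$. Then $S(ry)\le r^2S(y)$, with strict inequality for $y\notin\mathbb Z$. By compactness we can choose $\gamma$ with $1<\gamma\le49/(4\pi^2)$ and $\gamma S(ry)\le r^2S(y)$ on $J$.

Along $x$, each label $d$ changes the current point $y$ to $y'=(y+d)/b$. These points start at $y_\delta\in J$ and stay in $I\setminus\{0\}$. The corresponding factor in (3) is
$$\varphi(y+d)=\frac{S(y)}{q^2S(ry')}\ge b^{-2}\frac{S(y)}{S(y')}.\tag{8}$$
If $d\ne0$, then $y'\in J$, and the right side can be multiplied by $\gamma$. Iterating (8) with $d=0$ gives $\Phi_\ell(y)\ge b^{-2\ell}S(y)/S(y/b^\ell)\ge S(y)/(\pi y)^2$. Hence
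$$F(y)\ge S(y)/\pi^2\qquad(y\in J).\tag{9}$$

Consider a block $0\cdots0d$ of length $\ell$ and cost $\kappa$, which takes the current point from $u\in J$ to $v\in J$. We claim that the product of its factors is at least
$$\gamma\,b^{-2\kappa}\,S(u)/S(v).\tag{10}$$

If $\kappa=\ell$, this follows by telescoping (8).

Otherwise $\kappa=1$, $\ell\ge2$ and $d\in\{q,2q,\dots,b-q\}$. The product is then $\Phi_\ell(u)\ge F(u)\ge S(u)/\pi^2$. Also $bv=d+ub^{1-\ell}\in[\frac74,b-\frac74]$, so
$$S(v)\ge4\operatorname{dist}(v,\mathbb Z)^2\ge\frac{49}{4b^2}\ge\frac{\gamma\pi^2}{b^2}.$$
This gives (10) in this case too.

Multiply (10) over the $m$ blocks, and apply (9) to the final run of zeros. The result is $P\{x\}/P[\delta]\ge\gamma^mb^{-2T}S(y_\delta)/\pi^2$. Take $c=\pi^{-2}\min_JS$. ∎

**Proof of Theorem 2(a).** For each $\delta$ with $\tau(\delta)\ne0$, choose a terminating branch $x_\delta\in[\delta]$ of cost $D(\delta)$. Let $m_\delta$ be its number of nonzero labels after $\delta$. Since $\tau(\delta)\ne0$, the pair $(x_\delta,m_\delta)$ determines $\delta$. By Lemma 9,
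$$\sum_{\delta:\ \tau(\delta)\ne0}P[\delta]\,b^{-2D(\delta)}\le c^{-1}\sum_{x\text{ terminating}}P\{x\}\sum_{m\ge0}\gamma^{-m}<\infty .$$
By (7),
$$\sum_{\delta\text{ node}}P[\delta]\,\alpha^{N(\delta)}\le C\sum_{\delta\text{ node}}P\{\delta0^\infty\}\le C.$$
So the left side of (2) is $P$-integrable on $\Omega$, and hence finite almost everywhere. Countable subsets of $\Omega$ are null by Lemma 5. The hypothesis therefore forces $P(\Omega)=0$, and (6) applies. ∎

**Remark.** Theorem 2(a) also yields the sufficient condition of [DHL], with the constant $c_1=\alpha$. That condition asks for levels $m_1<m_2<\cdots$ such that $m_{n+1}-h_n\to\infty$ and $\sum_n c_1^{N_n}=\infty$. Here $h_n$ is the last level carrying a nonzero label on any branch $\delta0^\infty$ with $|\delta|\le m_n$, and $N_n$ is the maximum of $N$ over nodes with $m_n<|\delta|\le m_{n+1}$.

Let $x\in\Omega$. If $x$ has a node in all but finitely many of these windows, the second series in (2) diverges. Otherwise $x$ passes infinitely often through the last nonzero label of a terminating branch. There $D=0$, so the first series diverges.

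## 6. Proof of Theorem 3

The "if" statements in (a), (b) and (c) follow from Theorem 2 and $D\le N$. It remains to construct examples.

A tree mapping is specified by choosing, independently for each node, its label and its tail. In this section each node is labelled by its last letter.

**(a)** Suppose $\sum b^{-2g(k)}<\infty$. Choose $k_0\ge1$ with $g(k)\ge2$ for $k\ge k_0$, and put $\ell_k=g(k-1)-2$ for $k>k_0$.

Call a node *open* if it has weight at most $k_0$, or if it has the form $\delta0^{\ell_k}1$ with $\delta$ a node of weight $k>k_0$. Give open nodes the zero tail. Give every other node of weight $k$ the tail consisting of $\ell_k$ zeros followed by $q,q,q,\dots$.

Every node $\delta$ of weight $k>k_0$ has the terminating extension $\delta0^{\ell_k}10^\infty$, of cost $\ell_k+1$. So $\tau$ is maximal. Words of weight less than $k_0$ have $D=0$. Every word $\delta$ of weight $k\ge k_0$, whether or not it is a node, satisfies
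$$D(\delta)\le1+D(\delta1)\le2+\ell_{k+1}=g(k).$$

Since $\varphi$ has a double zero at $1$, every node $\delta$ of weight $k>k_0$ satisfies
$$P[\delta0^{\ell_k}1]\le P[\delta]\,\varphi(1+y_\delta b^{-\ell_k})\le Cb^{-2\ell_k}P[\delta].$$
Choose $m>k_0+1$ with $C\sum_{k\ge m}b^{-2\ell_k}<1$. Choose a node $\delta_*$ of weight $m$ that is not open, for instance one ending in $0^{\ell_{m-1}+1}1$.

Each terminating branch in $[\delta_*]$ lies in some cylinder $[\delta0^{\ell_k}1]$, where $\delta$ is a node of weight $k\ge m$ that equals or extends $\delta_*$. Distinct nodes of equal weight have disjoint cylinders. So these branches have total mass at most
$$C\sum_{k\ge m}b^{-2\ell_k}P[\delta_*]<P[\delta_*].$$
By (6), $\Lambda(\tau)$ is not a spectrum.

**(b)** Suppose $\sum\alpha^{g(k)}<\infty$. Give each node of weight $k$ the tail consisting of $g(k)$ copies of $b-q$, followed by zeros. Then $\tau$ is maximal and $N(\delta)=g(k)$. Lemma 8(iii) gives $w(\delta)\le C\alpha^{g(k)}$. By Theorem 1(e), $\Lambda(\tau)$ is not a spectrum.

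**(c)** Suppose $\sum\beta^{g(k)}=\infty$. Give each node of weight $k$ the tail with
$$t(\delta)=t_k:=q\sum_{i=1}^{g(k)}b^{iL_k}.\tag{11}$$
By Lemma 8(iv), we can choose $L_k$ so large that $F(t_k)\ge\beta^{g(k)}/2$. Then $N(\delta)=g(k)$, and $\Lambda(\tau)$ is a spectrum by Theorem 1(e).

Suppose also that $g$ is nondecreasing. A terminating branch through a node $\delta$ has the form $\delta'0^\infty$, where $\delta'$ is a node that equals or extends $\delta$. Its cost is at least $N(\delta')\ge g(\|\delta\|)$. Hence $D(\delta)=N(\delta)=g(\|\delta\|)$ on nodes. The same argument applies to the example in (b).

**(d)** Choose $0=L_0<L_1<\cdots$ with $G(n)\ge m$ for $n\ge L_m$. Say that a node $\delta$ is in *window* $m$ if $L_m\le|\delta|<L_{m+1}$. For such a node, let the branch $\delta0^\infty$ have label $q$ at the $m$ levels $L_{m+1},\dots,L_{2m}$, and label $0$ at all other levels after $\delta$. Then $\tau$ is maximal and $N(\delta)\le G(|\delta|)$ for all words.

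Fix a node $\delta_*$ of length $L_{m_0}$. As $\delta$ runs over the nodes in window $m$ that equal or extend $\delta_*$, the cylinders $[\delta0^{L_{m+1}-1-|\delta|}]$ are disjoint. Each has mass at least $F(y_\delta)P[\delta]\ge(\min_IF)P[\delta]$. So the sum of $P[\delta]$ over these nodes is at most $CP[\delta_*]$.

By (7), each of these nodes has $p(\delta)\le C\beta^m$. The terminating branches in $[\delta_*]$ therefore have total mass at most $CP[\delta_*]\sum_{m\ge m_0}\beta^m$. This is less than $P[\delta_*]$ when $m_0$ is large. By (6), $\Lambda(\tau)$ is not a spectrum.

**(e)** Take
$$g(k)=\Big\lfloor\frac{\log k}{\log(1/\beta)}\Big\rfloor.\tag{12}$$
Then $\beta^{g(k)}\ge1/k$, while $\sum_k\rho^{g(k)}<\infty$ for every $0\le\rho<\beta$, and in particular for $\rho=\alpha$. The examples in (b) and (c) both have $D=N=g(\|\delta\|)$ on nodes. Only the second is a spectrum. ∎

## 7. Proof of Theorem 4

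We exclude periodic branches by using labels that depend on the level, as in [DFK]. The link between periodic branches and maximality of dilates is from [D, Theorem 5.1]; we reprove the part we need.

**Construction.** Choose $H\subset\{2,3,\dots\}$ such that both $H$ and its complement in $\mathbb N$ contain arbitrarily long intervals. For each letter $j\ne0$, choose $j'\in A\setminus\{j\}$ with $j'\equiv j\pmod q$. Label a node of length $n$ ending in $j$ by $j'$ if $n\in H$, and by $j$ otherwise.

Use the tails (11), with $g$ as in (12). By Lemma 8(iv), we can choose $L_k$ so large that
$$\big|F(y+Kt_k)-F(y)F(Kq)^{g(k)}\big|\le2^{-k}\qquad(|y|\le k+1,\ K=1,\dots,k).\tag{13}$$
Every branch outside $\Omega$ terminates, so $\tau$ is maximal. Since $F(t_k)\ge1/k-2^{-k}$, the set $\Lambda=\Lambda(\tau)$ is a spectrum by Theorem 1(e). Since $g(1)=0$, we have $1\in\Lambda$.

**The dilates are maximal.** Let $\gcd(K,b)=1$. Then $KZ_j\subset Z_j$ for all $j$, so $K\Lambda$ is orthogonal. Suppose that $K\Lambda\cup\{m\}$ is orthogonal for some $m\notin K\Lambda$. Then $m\in\mathbb Z$.

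We construct a branch $x$ with $Ka_{x|n}\equiv m\pmod{b^n}$ for all $n$. Given $\delta=x|n$, choose the letter $j$ for which $m-Ka_{\delta j}\in qb^n\mathbb Z$. Put $\lambda=\lambda(\delta j0^\infty)$. Then $m-K\lambda$ lies in $qb^n\mathbb Z$, and by orthogonality it lies in some $Z_i$. This forces $i\ge n+1$. So $m\equiv K\lambda\equiv Ka_{\delta j}\pmod{b^{n+1}}$, and we set $x|(n+1)=\delta j$.

The integers $c_n=(Ka_{x|n}-m)/b^n$ are bounded and satisfy
$$bc_{n+1}=c_n+K\tau(x|(n+1)).$$
Since $\gcd(K,b)=1$, the value $c_n$ determines both the next label and $c_{n+1}$. So the labels of $x$ are eventually periodic.

If $x\in\Omega$, then a fixed label not divisible by $q$ occurs along an infinite arithmetic progression of levels. This is impossible, because the progression meets both $H$ and its complement. So $x$ terminates, and $m=K\lambda(x)$. This contradicts $m\notin K\Lambda$.

**The dilates are incomplete.** As $F$ is even, $-\Lambda$ is a spectrum, and it suffices to consider $s>0$. Suppose $s\Lambda$ is a spectrum. Since $0,1\in\Lambda$, the number $s=K$ is an integer. If $\gcd(K,q)>1$, then $1-K\Lambda\subset Z_0$, so $e_1$ is orthogonal to every $e_{K\lambda}$. Hence $\gcd(K,q)=1$. Assume for a contradiction that $K\ge2$.

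We first show that
$$F(Kq)=\varphi(K/r)\,F\big(K/(rb)\big)<\varphi(1/r)\,F\big(1/(rb)\big)=\beta.\tag{14}$$

For the first factor, note that $b\nmid K$, so $y=\operatorname{dist}(K/r,q\mathbb Z)$ lies in $[1/r,q/2]$. If $y\le1$, then $\varphi(y)\le\varphi(1/r)$ by monotonicity. If $y>1$, then
$$\varphi(y)\le\frac1{q^2\sin^2(\pi/2q)}=\varphi(\tfrac12)\le\varphi(1/r).$$

For the second factor, choose $j\ge0$ with $1<K/b^j\le b$. Then $F(K/(rb))\le F(K/(rb^{j+1}))<F(1/(rb))$. This proves (14).

Now put $M[\delta]=\Phi_{|\delta|}(\frac12+Ka_\delta)$. Since $\gcd(K,q)=1$, the computation (3) shows that $M$ is a probability measure. It is positive on cylinders. As in Lemma 5, $M\{x\}=F(\frac12+K\lambda(x))$ for every $x\notin\Omega$. Hence $Q_{K\Lambda}(\frac12)=1-M(\Omega)$.

At a node $\delta$ of weight $k\ge K$, the quantity $p$ of Lemma 7 is
$$p(\delta)=F(y+Kt_k),\qquad y=(\tfrac12+Ka_\delta)/b^{|\delta|},\quad|y|\le K+1 .$$
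By (13), $p(\delta)\le F(Kq)^{g(k)}+2^{-k}$. By (12) and (14), this bound is summable in $k$. Lemma 7 gives $M(\Omega)>0$, so $Q_{K\Lambda}(\frac12)<1$. This contradicts the assumption that $K\Lambda$ is a spectrum. ∎

## References

Theorem numbers for [D] and [DHL] refer to the arXiv versions.

[ADH] L.-X. An, X.-H. Dong, X.-G. He, *On spectra and spectral eigenmatrix problems of the planar Sierpinski measures*, Indiana Univ. Math. J. 71 (2022).

[AFJ] L.-X. An, Y.-S. Fu, M.-X. Jiang, *Characterization on spectra of self-similar measures and the dual spectral set conjecture*, arXiv:2609.05830.

[CA] J.-L. Chen, W.-H. Ai, *Spectral structure and eigenmatrices of self-affine measures with p-digits in $\mathbb R^n$*, arXiv:2609.07468.

[D] X.-R. Dai, *Spectra of Cantor measures*, Math. Ann. 366 (2016); arXiv:1401.4630.

[DDL] Q.-R. Deng, X.-H. Dong, M.-T. Li, *Tree structure of spectra of spectral self-affine measures*, J. Funct. Anal. 277 (2019).

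[DFK] G. Deng, Y.-S. Fu, Q. Kang, *Spectral eigen-subspace and tree structure for a Cantor measure*, arXiv:2407.13075.

[DHL] X.-R. Dai, X.-G. He, C.-K. Lai, *Spectral property of Cantor measures with consecutive digits*, Adv. Math. 242 (2013); arXiv:1209.4386.

[DHS] D. E. Dutkay, D. Han, Q. Sun, *On the spectra of a Cantor measure*, Adv. Math. 221 (2009); arXiv:0804.4497.

[JP] P. E. T. Jorgensen, S. Pedersen, *Dense analytic subspaces in fractal $L^2$-spaces*, J. Anal. Math. 75 (1998), 185–228.

[ŁW] I. Łaba, Y. Wang, *On spectral Cantor measures*, J. Funct. Anal. 193 (2002), 409–420.

[WY] C. Wang, F.-L. Yin, *Tree structure of spectra of spectral Moran measures with consecutive digits*, Canad. Math. Bull., published online 2023.

[Z] L. Zuberman, *On the spectra of Cantor measures*, arXiv:2605.18471.
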